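# A short proof that preemption cannot beat greedy in online matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiss and Sharifi proved that no online preemptive matching algorithm is better than 0.5661-competitive. Assadi, Jiang and Xiang then obtained the optimal bound 1/2 through their blueprint framework for streaming lower bounds. We give a short direct proof of the optimal bound, for randomized and fractional algorithms on bipartite graphs. The hard instance is defined by one edge rule. Its analysis uses only the gambler's-ruin formula, a sorting argument, and linearity of expectation.

## 1. Introduction

In *online preemptive matching*, the edges of a simple graph arrive one at a time. The algorithm maintains a fractional matching, that is, weights $x_e\ge 0$ summing to at most 1 at each vertex. It chooses the weight of an edge when the edge arrives. Afterwards it may lower that weight at any time, but may never raise it. Integral algorithms are the special case $x_e\in\{0,1\}$.

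Let ALG be the final total weight, and let OPT be the size of a maximum matching. An algorithm is $\alpha$-competitive if $\mathbb E[\mathrm{ALG}]\ge\alpha\cdot\mathrm{OPT}$ on every input. The greedy algorithm is 1/2-competitive.

### Previous results

Without preemption, 1/2 is optimal [GKMSW]. With preemption, the following upper bounds are known.

| Bound | Source |
|---|---|
| $1-1/e\approx0.632$ | Karp, Vazirani and Vazirani [KVV] |
| $1/(1+\ln2)\approx0.591$ | Epstein, Levin, Segev and Weimann [ELSW] |
| $2-\sqrt2\approx0.586$ | Huang et al. [HPTTWZ] |
| $0.5661$ | Kiss and Sharifi [KS] |
| $(8-2\sqrt{10})/3\approx0.558$ | Assadi, Jiang and Xiang [AJX1], concurrently with [KS] |
| $1/2$ | Assadi, Jiang and Xiang [AJX2] |

We prove the following theorem without using any of these results.

**Theorem.** *Let $k\ge2$ be an integer and let $\varepsilon>0$. For every randomized fractional preemptive algorithm, there are a bipartite graph and a fixed order of its edges on which*
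$$\mathbb E[\mathrm{ALG}]\le\Big(\frac{k}{2k-1}+\varepsilon\Big)\,\mathrm{OPT}.$$
*This holds even if the algorithm knows the vertices and the bipartition in advance, and OPT can be taken arbitrarily large.*

The case $k=5$ gives $5/9<0.5661$, and hence the main theorem of [KS]. (That paper takes the worst ratio over all prefixes of the input, which is at most the final ratio.) Letting $k\to\infty$ gives the optimal bound 1/2.

### What is new

The bound 1/2 is due to [AJX2]. Our contribution is the simpler proof.

The proof in [KS] combines a stability analysis of the instance of [ELSW], normalizations of the algorithm, a copying argument, a recursion on meta-graphs, and a numerical optimization. We need none of these.

The proof in [AJX2] constructs an auxiliary object called a blueprint and then invokes the framework of [AJX1]. We keep three ideas from [AJX2]: vertices perform gambler's-ruin walks, walks are paired by their extreme values, and starting times are staggered. The rest is replaced as follows.

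1. **One edge rule replaces the framework.** In [AJX1], an instance is a product of a blueprint satisfying "ban constraints" with an extended Ruzsa–Szemerédi graph. Here each vertex carries a labeling of a tree, and two vertices are joined when their walks collide, provided their labelings differ along at most one branch. This is a direct form of the familiar idea of hiding the useful edges in one of many directions [GKK, AJX1].

2. **No starting distribution has to be designed.** In [AJX2], the maxima of the walks that end at 0 must have an exactly symmetric law. This is arranged with a starting distribution obtained from a linear program, $\mu(i)\propto 1/\big((2m-i)(2m-i+1)(2m-i+2)\big)$, whose properties must then be verified. We observe that stochastic domination is enough. All walks on one side can then start at the same point, and the calculation reduces to $1/a+1/b\ge4/(a+b)$.

3. **The positions of the walks bound the algorithm.** They form a fractional vertex cover of almost all of the algorithm's weight, and the size of this cover is known exactly. We therefore need neither to condition on where a walk ends nor to estimate how long it lasts.

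The framework of [AJX1, AJX2] also gives semi-streaming lower bounds, which we do not claim.

## 2. Pairing two walks

Fix $k\ge2$ and put $N=4k-2$. A *walk* on the sites $\{0,1,\dots,N\}$ reads a sequence of signs $\pm1$ and adds each to its position, except that it stays put once it reaches $0$ or $N$. *Left walks* start at $k$, and *right walks* start at $N-k$.

We use two standard facts about walks that read independent fair signs.

- The expected position never changes.
- (Gambler's ruin.) For $0\le a\le m\le N$ with $m\ge1$, a walk from $a$ reaches $m$ with probability $a/m$. Indeed, this probability is $0$ at $a=0$, is $1$ at $a=m$, and in between is the average of its values at $a-1$ and $a+1$.

For a word $z\in\{\pm1\}^H$, let $X^z=(X^z_0,\dots,X^z_H)$ be the left walk that reads $z$, and let $Y^z$ be the right walk that reads $z$.

**Lemma 1.** *There are an integer $H\ge1$ and a permutation $\pi$ of $\{\pm1\}^H$ such that, for every $z$, the walks $X^z$ and $Y^{\pi(z)}$ visit a common site, possibly at different times.*

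*Proof.* First let $X$ and $Y$ be a left and a right walk reading infinitely many fair signs. For $1\le m\le N$, gambler's ruin gives
$$\Pr[\max X\ge m]+\Pr[\min Y<m]=\min\Big\{1,\frac km\Big\}+\min\Big\{1,\frac k{N+1-m}\Big\}>1.$$
The inequality is clear if either minimum equals 1. Otherwise it follows from
$$\frac km+\frac k{N+1-m}\ge\frac{4k}{N+1}>1.$$
These finitely many strict inequalities remain true when the walks are stopped after a sufficiently large number $H$ of steps. So for every $m\in\{0,\dots,N\}$, the case $m=0$ being trivial,
$$\#\{z:\max X^z\ge m\}\ \ge\ \#\{z:\min Y^z\ge m\}.\tag{1}$$

List the words twice, first in decreasing order of $\max X^z$ and then in decreasing order of $\min Y^z$. Let $\pi$ send the $r$-th word of the first list to the $r$-th word of the second. By (1), the $r$-th largest maximum is at least the $r$-th largest minimum, so
$$\max X^z\ge\min Y^{\pi(z)}.$$
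Also $\min X^z\le k\le N-k\le\max Y^{\pi(z)}$. Each walk visits an interval of sites, and these two inequalities say that the two intervals intersect. ∎

## 3. The instance

Fix $H$ and $\pi$ as in Lemma 1, and let $T>H$ be a large integer. Take the complete rooted tree of depth $T+H$ in which each internal node has $T^2$ children.

- A *branch* is a root-to-leaf path.
- A *labeling* assigns a sign $\pm1$ to every non-root node.
- Two labelings are *close* if there is some branch outside which they agree.

**Vertices.** Each side of the bipartite graph has one vertex $(s,f)$ for every *birth time* $s\in\{0,\dots,T-1\}$ and every labeling $f$. Let $n$ be the number of vertices on each side.

**Walks.** Choose a uniformly random branch $w=(w_0,w_1,\dots,w_{T+H})$, where $w_0$ is the root. At time $s$, the vertex $(s,f)$ starts a left or right walk, according to its side. At each later time $t$, it reads the sign $f(w_t)$.

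**Edges.** Edges arrive in rounds $t=0,\dots,T-1$, in lexicographic order within a round.

> In round $t$, join a left vertex and a right vertex, if they are not yet adjacent, whenever both are born by time $t$, they occupy the same site at time $t$, and their labelings are close.

Closeness does not depend on $w$. Hence the input up to the end of round $t$ depends only on $w_0,\dots,w_t$.

The idea is that the endpoints of almost every edge read the same signs after it arrives, and so stay together forever. The algorithm cannot predict which edges are the exceptions, but the offline optimum can use them freely.

## 4. Analysis

**Lemma 2.** *For every branch $w$, we have $\mathrm{OPT}\ge(1-H/T)\,n$.*

*Proof.* Define the *class* of a vertex $(s,f)$ to be the triple $(s,z,h)$, where

- $z=(f(w_{s+1}),\dots,f(w_{s+H}))$ consists of the first $H$ signs it reads, and
- $h$ is the restriction of $f$ to the nodes outside $w$.

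A class leaves exactly $T$ signs on $w$ unspecified. So on either side, each triple $(s,z,h)$ is the class of exactly $2^T$ vertices.

For each $z$, use Lemma 1 to fix $i_z,j_z\in\{0,\dots,H\}$ with $X^z_{i_z}=Y^{\pi(z)}_{j_z}$. For every $z$, every $h$ and every $t\in\{H,\dots,T-1\}$, pair
$$\text{the left class }(t-i_z,\ z,\ h)\quad\text{with the right class }(t-j_z,\ \pi(z),\ h).$$
Either class determines $(t,z,h)$, so no class is used twice. Since $t$ takes $T-H$ values, a fraction $1-H/T$ of the classes on each side is paired.

All vertices of two paired classes occupy the same site at time $t$. Their labelings agree outside $w$, so they are close. The two classes are therefore completely joined by the end of round $t$. They have equal size, so we can match them perfectly. ∎

**Lemma 3.** *For every algorithm, in expectation over $w$ and the algorithm's coins,*
$$\mathbb E[\mathrm{ALG}]\le\Big(\frac k{2k-1}+\frac1T\Big)n.$$

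*Proof.* Call an edge that arrives in round $t$ *lucky* if the labelings of its endpoints differ somewhere in the subtree rooted at $w_{t+1}$, including $w_{t+1}$ itself. Call it *ordinary* otherwise.

*Lucky edges.* Condition on $w_0,\dots,w_t$ and on the algorithm's coins. This fixes the edges of round $t$ and their weights at the end of that round. These weights sum to at most $n$. The node $w_{t+1}$ is still uniform among the $T^2$ children of $w_t$.

Two close labelings differ in at most one of the subtrees rooted at these children. So each edge of round $t$ is lucky with probability at most $1/T^2$. Weights never rise later, so the lucky edges of round $t$ have expected final weight at most $n/T^2$. Over all $T$ rounds, lucky edges contribute at most $n/T$ in expectation.

*Ordinary edges.* Fix $w$, and let $p(v)$ be the position of vertex $v$ at time $T$. Define nonnegative numbers
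$$y_u=\frac{p(u)}N\ \text{ for left vertices }u,\qquad y_v=1-\frac{p(v)}N\ \text{ for right vertices }v.$$
The endpoints of an ordinary edge $uv$ occupy the same site when it arrives, and they read the same signs from then on. Hence $y_u+y_v=1$. The algorithm's final fractional matching $x$ therefore satisfies
$$\sum_{uv\text{ ordinary}}x_{uv}=\sum_{uv\text{ ordinary}}x_{uv}(y_u+y_v)\le\sum_v y_v,$$
where the last sum is over all vertices.

For each birth time, a uniformly random labeling supplies independent fair signs along $w$. So the average position at time $T$ is $k$ on the left and $N-k$ on the right. This gives
$$\sum_v y_v=\frac{2k}N\,n=\frac k{2k-1}\,n.$$
Adding the contributions of lucky and ordinary edges proves the lemma. ∎

**Proof of the Theorem.** By averaging, the bound of Lemma 3 holds for some fixed branch $w$, with the expectation taken over the algorithm's coins only. On that input, Lemma 2 gives
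$$\frac{\mathbb E[\mathrm{ALG}]}{\mathrm{OPT}}\le\frac{\frac k{2k-1}+\frac1T}{1-\frac HT}.$$
Since $H$ depends only on $k$, the right side tends to $k/(2k-1)$ as $T\to\infty$, while OPT tends to infinity. Nothing in the proof requires the vertices or the bipartition to be hidden from the algorithm. ∎

**Remark.** With staggered births, our left and right walks can be paired so that almost all pairs collide, although their position distributions remain far apart. In probability this phenomenon is called *segregation* of Markov chains. It was observed by Häggström [H]. Hirscher and Martinsson [HM] showed that if two copies of a finite chain can be coupled to meet almost surely, their limiting total variation distance is at most 1/2, and that this constant is sharp. Section 3 can be read as turning a segregating chain into a hard matching instance.
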